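\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\db}{\bar\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the refined Kodaira principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan and Xia proved that the obstructions to deforming a compact complex manifold act trivially on $H^{p,q}_{\db}$, provided that certain Fr\"olicher differentials in total degree $p+q$ vanish. We give a short, self-contained proof of their theorem. The required primitive is obtained by projecting one closed form along the deformed Hodge filtration. The argument uses only the Leibniz rule and linear algebra. It applies to every small extension of Artin algebras and does not need compactness.
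\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The obstructions to deforming a complex manifold $X$ lie in $H^{0,2}_{\db}(X,T^{1,0})$, but they often span a much smaller space. The Kodaira principle, which grew out of the work of Kodaira--Spencer \cite{KS59} and Bloch \cite{Blo72} on semiregularity, locates them in the kernels of the contraction maps
\[
\mu_{p,q}\colon H^{0,2}_{\db}(X,T^{1,0})\longrightarrow
\operatorname{Hom}\bigl(H^{p,q}_{\db}(X),H^{p-1,q+2}_{\db}(X)\bigr),
\qquad \mu_{p,q}[\sigma][\alpha]=[i_\sigma\alpha].
\]
Its classical form is the following; see also \cite{Ran99,Man04}.

\begin{thm}[{Clemens \cite[Theorem~10.1]{Cle05}}]\label{thm-Cle}
On a compact K\"ahler manifold, all the maps $\mu_{p,q}$ vanish on obstruction classes.
\end{thm}

Using differential graded Lie algebras, Manetti replaced the K\"ahler condition by a condition on the Hodge filtration $F^\bullet$ of the smooth de Rham complex $A$.

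\begin{thm}[{Manetti \cite[Corollary~8.8.4]{Man22}}]\label{thm-Man}
Let $X$ be a complex manifold and $p\ge1$. If each of the inclusions $F^{p+1}\subset F^p\subset F^{p-1}\subset A$ is injective in cohomology, then $\mu_{p,q}$ vanishes on obstruction classes for every $q$.
\end{thm}

Wan and Xia then found a version for a single bidegree, stated in terms of the differentials $d_r^{a,b}\colon E_r^{a,b}\to E_r^{a+r,b-r+1}$ of the Fr\"olicher spectral sequence. The purpose of this paper is to give a simpler proof of it.

\begin{thm}[{Wan--Xia \cite[Theorem~1.3]{WX25}}]\label{thm-main}
Let $X$ be a compact complex manifold and fix $(p,q)$. Assume that, for every $r\ge1$,
\begin{equation}\label{hyp}
d_r^{p,q}=0,\qquad d_r^{p-1,q+1}=0,\qquad
d_r^{p-2-i,\,q+2+i}=0\quad(0\le i\le r-1).
\end{equation}
Then, for every $N$-th order deformation $\phi_1+\dots+\phi_N$ of $X$, the class of the obstruction $\sum_{j=1}^N[\phi_j,\phi_{N+1-j}]$ belongs to $\ker\mu_{p,q}$.
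\end{thm}

Two earlier methods are close to ours. The proof in \cite{WX25} starts from the formula for $e^{-i_\phi}\circ d\circ e^{i_\phi}$, which rests on the Cartan homotopy identities \cite{FM06,LRY15}. It solves $d(e^{i_\phi}\alpha(t))=0$ order by order, and at each order it analyses the types of the error term to show that the next equation is solvable. The method of Fiorenza--Manetti \cite{FM06} and Iacono--Manetti \cite{IM10}, of which \cite{FMa12} is a concise account, lifts the period map to an $L_\infty$-morphism and proves that its target, a homotopy fibre, is quasi-abelian. There is also a short argument of Chang \cite{Cha08} for curvilinear obstructions in the K\"ahler setting, based on the cotangent complex and a derived cosection lemma.

Our proof runs as follows. Put $R=\db\phi-\frac12[\phi,\phi]$, and let $F^p_\phi$ be the $p$-th power of the ideal generated by the forms $dz^j+\phi^j$.

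\smallskip\noindent
(1) The hypothesis gives a complement of $F^p$, in degrees $p+q$ and $p+q+1$, which is preserved by $d$. It is automatically a complement of $F^p_\phi$ as well. Let $\pi$ and $\pi_\phi$ be the projections onto it along $F^p$ and $F^p_\phi$.

\smallskip\noindent
(2) By the Leibniz rule, $d-i_R$ preserves $F^p_\phi$.

\smallskip\noindent
(3) If $\alpha\in F^p$ is closed of degree $p+q$, then (2) applied to $\alpha-\pi_\phi\alpha$ gives
\[
\pi(i_R\alpha)=-d(\pi_\phi\alpha).
\]
Thus $i_R\alpha$ is exact modulo $F^p$, and the theorem follows by passing to Dolbeault cohomology.

\smallskip
No Cartan identities, conjugation formula or homotopical algebra are used. The order-by-order extension of forms is replaced by the fact that a unipotent operator is invertible, so there is no solvability condition to check. The result we obtain, Theorem~\ref{thm-general}, holds for all small extensions and for noncompact $X$, and it contains all three theorems above. It therefore also yields the main application in \cite{WX25}.

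\begin{cor}[{\cite[Theorem~1.5]{WX25}}]\label{cor-CY}
A compact complex $n$-fold with trivial canonical bundle has unobstructed deformations if $d_r^{n-1,1}=0$ and $d_r^{n-2-i,\,2+i}=0$ for all $r\ge1$ and $0\le i\le r-1$.
\end{cor}

The ingredients have the following origins. The space $F_\phi^p=e^{i_\phi}F^p$ is the period map at the level of forms, as in \cite{FM06,BM15}. Splitting off a subcomplex that injects in cohomology is how Iacono and Manetti \cite[Section~3]{IM10} prove smoothness of the derived Grassmannian, and step (3) can be read as an elementary version of that smoothness in one degree. Step (2) is a weak form of \cite[Theorem~3.4]{LRY15}; we derive it from the classical computation behind the integrability equation \cite{Kod86}. The passage between Dolbeault classes and the filtration is the same as in \cite{WX25}. Our contribution is the observation that the projection $\pi_\phi$ links these facts directly.

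Section~\ref{sec-FSS} turns \eqref{hyp} into linear algebra. Section~\ref{sec-filt} establishes the two properties of $F^p_\phi$ that we need. Section~\ref{sec-obs} proves the results stated above.

\section{Fr\"olicher differentials and the Hodge filtration}\label{sec-FSS}

In this section we deduce from \eqref{hyp} the existence of the complement in step (1).

Let $X$ be a complex manifold of dimension $n$, let $A=\bigoplus A^{a,b}$ be its algebra of smooth complex forms, and put $F^s=\bigoplus_{a\ge s}A^{a,*}$. Thus $F^s=A$ for $s\le0$ and $F^s=0$ for $s>n$. We write $F^sA^k=F^s\cap A^k$. The Fr\"olicher spectral sequence is defined by
\[
Z_r^{a,b}=\{x\in F^aA^{a+b}: dx\in F^{a+r}\},\qquad
E_r^{a,b}=\frac{Z_r^{a,b}}{Z_{r-1}^{a+1,b-1}+dZ_{r-1}^{a-r+1,b+r-2}},
\]
with $d_r[x]=[dx]$. From now on we fix $(p,q)$ and set
\[
k=p+q,\qquad K=A^k\cap\ker d.
\]

\begin{defn}
We say that $X$ satisfies $(S_s)$ if every $x\in A^k$ with $dx\in F^s$ belongs to $F^sA^k+K$.
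\end{defn}

Equivalently, $F^s\cap dA^k=dF^sA^k$, which says that $H^{k+1}(F^s)\to H^{k+1}(A)$ is injective. The next lemma is a degreewise form of the relation between degeneration and strictness \cite[Proposition~1.3.2]{Del71}; compare \cite[Section~2]{WX25}.

\begin{lemma}\label{lem-strict}
If \eqref{hyp} holds for all $r\ge1$, then $X$ satisfies $(S_{p-1})$, $(S_p)$ and $(S_{p+1})$.
\end{lemma}

\begin{proof}
Condition \eqref{hyp} says that $d_r^{a,k-a}=0$ whenever $r\ge1$, $a\le p$ and $a+r\ge p-1$. Let $s\in\{p-1,p,p+1\}$ and put
\[
W(a,b)=\{x\in F^aA^k: dx\in F^b\}.
\]
If $a<s\le b$, then $d_{b-a}^{a,k-a}=0$. By definition, this gives for each $x\in W(a,b)$ some $y\in W(a+1,b)$ with $dx-dy\in F^{b+1}$. Hence
\[
W(a,b)\subset W(a+1,b)+W(a,b+1)\qquad(a<s\le b).
\]
Applying this finitely many times, we place $W(0,s)$ in a sum of spaces $W(a,b)$ with $a\ge s$ or $b>n$. The former lie in $F^sA^k$ and the latter in $K$.
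\end{proof}

\begin{lemma}\label{lem-split}
If $X$ satisfies $(S_p)$, there are vector space decompositions $A^l=F^pA^l\oplus C^l$, for $l=k,k+1$, such that $dC^k\subset C^{k+1}$.
\end{lemma}

\begin{proof}
Choose subspaces $U\subset K$ and $V\subset A^k$ with
\[
F^pA^k+K=F^pA^k\oplus U,\qquad A^k=(F^pA^k+K)\oplus V,
\]
and set $C^k=U\oplus V$. If $v\in V$ and $dv\in F^p$, then $v=0$ by $(S_p)$. So $dC^k=dV$ meets $F^p$ only in $0$, and can be enlarged to a complement $C^{k+1}$ of $F^pA^{k+1}$.
\end{proof}

These complements are purely algebraic. No topology on $A$ will be used.

\section{Deformations of the Hodge filtration}\label{sec-filt}

In this section we define $F^p_\phi$ and the projection along it. No integrability is assumed.

Let $B$ be a local Artin $\CC$-algebra with maximal ideal $\mm$ and residue field $\CC$. For a vector space $M$ we write $M_B=M\otimes_\CC B$, and we extend all operators $B$-linearly. Fix $\phi\in A^{0,1}(X,T^{1,0})\otimes\mm$ and put
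\[
R=\db\phi-\tfrac12[\phi,\phi].
\]
In holomorphic coordinates, with $\partial_j=\partial/\partial z^j$, we write $\phi=\sum\phi^j\otimes\partial_j$ and $R=\sum R^j\otimes\partial_j$. By the definition of the bracket,
\begin{equation}\label{eq-R}
R^j=\db\phi^j-\sum_\nu\phi^\nu\wedge\partial_\nu\phi^j .
\end{equation}
Contraction with $\sigma=\sum\sigma^j\otimes\partial_j$ is given by $i_\sigma x=\sum\sigma^j\wedge(\partial_j\lrcorner\, x)$. In particular, $i_R$ is an odd derivation of $A_B$ of bidegree $(-1,2)$.

Extend the map $\eta\mapsto\eta+i_\phi\eta$ on $1$-forms multiplicatively to all forms. This gives a pointwise algebra automorphism $g$ of $A_B$, congruent to the identity modulo $\mm$. It fixes functions and the $d\bar z^j$, and sends $dz^j$ to
\[
\theta^j=dz^j+\phi^j.
\]
Set $F^p_\phi=g(F^p_B)$. A form belongs to $F^p_\phi$ if and only if, in every chart, it belongs to the $p$-th power of the ideal $(\theta^1,\dots,\theta^n)$.

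\begin{lemma}\label{lem-Leibniz}
We have $(d-i_R)F^p_\phi\subset F^p_\phi$.
\end{lemma}

\begin{proof}
Since $d\theta^j=\db\phi^j+\sum_\nu dz^\nu\wedge\partial_\nu\phi^j$ and $i_R\theta^j=R^j$, equation \eqref{eq-R} gives
\[
(d-i_R)\theta^j=\sum_\nu\theta^\nu\wedge\partial_\nu\phi^j .
\]
By the Leibniz rule, the odd derivation $d-i_R$ therefore preserves the ideal $(\theta^1,\dots,\theta^n)$ and each of its powers.
\end{proof}

\begin{lemma}\label{lem-proj}
Let $A^l=F^pA^l\oplus C^l$, and let $\pi$ be the projection onto $C^l$. Then
\[
A^l_B=(F^p_\phi\cap A^l_B)\oplus C^l_B,
\]
and the corresponding $B$-linear projection $\pi_\phi$ onto $C^l_B$ is congruent to $\pi$ modulo $\mm$.
\end{lemma}

\begin{proof}
The $B$-linear operator $u=\pi+g(1-\pi)$ on $A^l_B$ is the identity modulo the nilpotent ideal $\mm$, so it is invertible. It fixes $C^l_B$ and maps $F^pA^l_B$ onto $F^p_\phi\cap A^l_B$. This gives the decomposition, with $\pi_\phi=u\pi u^{-1}$.
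\end{proof}

\section{Obstructions and contraction maps}\label{sec-obs}

In this section we recall the obstruction classes, prove that their contractions are exact, and deduce the statements of the introduction.

\subsection{Obstruction classes}\label{sec-classes}

Let $B\to B/J$ be a small extension, that is, $J\subset\mm$ is an ideal with $\mm J=0$. The form $\phi$ defines a deformation of $X$ over $B/J$ when
\begin{equation}\label{eq-small}
R\in A^{0,2}(X,T^{1,0})\otimes J,
\end{equation}
which we assume from now on. The Jacobi identity then gives $\db R=-[R,\phi]=0$. The class $[R]\in H^{0,2}_{\db}(X,T^{1,0})\otimes J$ is the \emph{obstruction} to lifting the deformation to $B$. We say that it lies in $\ker\mu_{p,q}$ if its coefficients in a basis of $J$ do.

An $N$-th order deformation $\phi=\phi_1+\dots+\phi_N$, with $\phi_j$ homogeneous of degree $j$ in $t=(t_1,\dots,t_m)$, is the special case
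\begin{equation}\label{eq-order}
B=\CC[t]/(t_1,\dots,t_m)^{N+2},\qquad J=\mm^{N+1},\qquad
R=-\frac12\sum_{j=1}^N[\phi_j,\phi_{N+1-j}].
\end{equation}

\subsection{Contraction with an obstruction is exact}

The following proposition is the main step. It needs only one of the three conditions in Lemma~\ref{lem-strict}.

\begin{prop}\label{prop-key}
Suppose that $X$ satisfies $(S_p)$. For every closed form $\alpha\in F^pA^k$ there is $c\in A^k_B$ such that
\[
i_R\alpha+dc\in F^p_B .
\]
\end{prop}

\begin{proof}
Take $C^k$ and $C^{k+1}$ from Lemma~\ref{lem-split}, and the projections $\pi,\pi_\phi$ in these two degrees from Lemma~\ref{lem-proj}. Put
\[
c=\pi_\phi\alpha\in C^k_B .
\]
Modulo $\mm$ we have $c\equiv\pi\alpha=0$, so $i_Rc=0$ because $\mm J=0$. Since $c-\alpha\in F^p_\phi$, Lemma~\ref{lem-Leibniz} gives
\[
i_R\alpha+dc=(d-i_R)(c-\alpha)\in F^p_\phi .
\]
Now apply $\pi_\phi$. It fixes $dc\in C^{k+1}_B$. It agrees with $\pi$ on $i_R\alpha\in A^{k+1}\otimes J$, again because $\mm J=0$. Hence $\pi(i_R\alpha)+dc=0$, and so $i_R\alpha+dc=(1-\pi)i_R\alpha\in F^p_B$.
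\end{proof}

\begin{thm}\label{thm-general}
Let $X$ be a complex manifold, not necessarily compact, which satisfies $(S_{p-1})$, $(S_p)$ and $(S_{p+1})$ in degree $k=p+q$. Then, for every small extension and every $\phi$ satisfying \eqref{eq-small}, the obstruction $[R]$ lies in $\ker\mu_{p,q}$.
\end{thm}

\begin{proof}
Let $\alpha_0\in A^{p,q}$ be $\db$-closed. Then $d\alpha_0\in F^{p+1}$, so $(S_{p+1})$ provides a closed form $\alpha\in\alpha_0+F^{p+1}A^k$. Take $c$ from Proposition~\ref{prop-key}. Since $i_R\alpha\in F^{p-1}_B$, we also have $dc\in F^{p-1}_B$. Applying $(S_{p-1})$ to the coefficients of $c$ in a basis of $B$, we may change $c$ by a closed form so that $c\in F^{p-1}_B$. The $(p-1,q+2)$-component of the relation $i_R\alpha+dc\in F^p_B$ now reads
\[
i_R\alpha_0+\db c^{\,p-1,q+1}=0.
\]
Thus every coefficient of $i_R\alpha_0$ is $\db$-exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
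By Lemma~\ref{lem-strict}, the hypotheses of Theorem~\ref{thm-general} hold. Apply it to \eqref{eq-order}.
\end{proof}

\subsection{Kodaira principles and unobstructed deformations}

The remaining statements of the introduction follow at once.

\begin{proof}[Proof of Theorems~\ref{thm-Cle} and~\ref{thm-Man}]
The Fr\"olicher spectral sequence of a compact K\"ahler manifold degenerates at $E_1$, so Lemma~\ref{lem-strict} applies to every $(p,q)$. Under the hypothesis of Theorem~\ref{thm-Man}, the composite inclusions $F^s\subset A$ for $s=p-1,p,p+1$ are injective in cohomology, so these three conditions $(S_s)$ hold in every degree. In both cases Theorem~\ref{thm-general} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-CY}]
The maps $d_r^{n,0}$ have zero target, so \eqref{hyp} holds for $(p,q)=(n,0)$. Contraction with a nowhere vanishing holomorphic $n$-form is an isomorphism of holomorphic bundles $T^{1,0}\to\Omega_X^{n-1}$, so $\mu_{n,0}$ is injective. By Lemma~\ref{lem-strict} and Theorem~\ref{thm-general}, every obstruction class is zero.
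\end{proof}

\end{document}
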